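\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\ka}{\kappa}
\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\mL}{\mathrm{L}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\rcoef}{\mathcal{R}}
\newcommand{\tcoef}{\mathcal{T}}
\newcommand{\dirac}{\boldsymbol{\delta}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{center}
{\bf\LARGE Only the straight waveguide is reflectionless}\\[6pt]
{\bf\LARGE on a band of frequencies}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

\noindent\textbf{Abstract.}
We study time-harmonic waves in a 2D waveguide with Neumann boundary conditions which coincides with a strip outside a bounded region. A wavenumber is called reflectionless if some combination of propagating modes crosses the waveguide without backscattering. We prove that, unless the waveguide is the strip itself, every bounded interval contains only finitely many reflectionless wavenumbers. The boundary is only assumed to be Lipschitz and the number of propagating modes is arbitrary. No symmetry, smallness or sign condition is needed. Thus no geometry achieves exact broadband non reflectivity, and the spectrum of reflectionless modes is discrete. In the monomode regime, we obtain the same conclusion for a strip containing an arbitrary penetrable inclusion. The proof combines analytic continuation around the thresholds of the evanescent modes with the finite speed of propagation.

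\section{Introduction}

A defect in a waveguide normally sends back part of an incident wave. At particular frequencies the reflected wave can nevertheless be evanescent, and then all the energy is transmitted. This article is concerned with the following question: can this happen on a whole interval of frequencies? For a designer, this is the problem of exact broadband non reflectivity. For an observer, it amounts to asking whether every defect is detected by reflection measurements in an arbitrarily narrow band.

At a prescribed frequency, many constructions are available. Chesnel, Nazarov and Pagneux \cite{CNP} obtain zero reflection and zero transmission, and describe a route to perfect invisibility, by tuning the lengths of branches in a symmetric waveguide. Other methods use small deformations of the walls \cite{BN,BCN}, continuation \cite{BBC}, the Fano resonance \cite{CN} or thin resonators \cite{CHN}. We refer to \cite{Che} for a survey. None of them gives exact non reflectivity on an interval, but they do not suggest an obstruction either.

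The question also has a spectral form. Bonnet-Ben Dhia, Chesnel and Pagneux \cite{BCP} showed that reflectionless modes and trapped modes are eigenfunctions of one non-selfadjoint operator (see also \cite{SHS}). The essential spectrum of this operator disconnects the complex plane. In the components which contain the bands of propagation, no point of the resolvent set is known a priori, and so the analytic Fredholm theorem does not give the discreteness of the eigenvalues. This point was left open in \cite{BCP}. The difficulty is real, since discreteness fails for the strip and for a strip with horizontal cracks.

Some related facts are known. Perfect invisibility is impossible at low frequency \cite{BCN}, and there are bounds on broadband passive cloaking in other settings \cite{CMW}. These results concern invisibility, which is stronger than non reflectivity: the latter allows any phase shift and any conversion of modes. On the line, a compactly supported reflectionless potential is zero, as a consequence of inverse scattering theory \cite{DT}. In a waveguide, however, the linearized problem has a large kernel. For instance, if both walls are displaced by the same small function, the reflection coefficient of the piston mode vanishes to first order at all frequencies. When the perturbation has a sign (only obstacles, or only cavities), one can argue by positivity at imaginary wavenumbers. Sign conditions are likewise the usual assumption for the discreteness of interior transmission eigenvalues \cite{Syl}. We know of no earlier result for general geometries.

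Our approach is as follows. Scattering coefficients continue to a Riemann surface with a branch point at each threshold \cite{Gui}. If the determinant of the reflection matrix vanishes on a band, it vanishes on every sheet. This forces infinitely many minors of the scattering matrix, extended to the evanescent modes, to vanish. These minors involve both ends of the perturbed region. A wave needs a positive time to travel from one end to the other, and therefore each minor splits, at short times, into a left factor and a right factor. We show that the evanescent modes can be chosen so that neither factor vanishes. The lower bounds used in this step are in the spirit of the enclosure method of Ikehata \cite{Ike} and of the singular sources of Isakov \cite{Isa}.

The article is organized as follows. Section \ref{SecSetting} gives the setting and the statements. In Section \ref{SecCont}, we reduce the problem to an estimate on two determinants. Section \ref{SecMouth} studies one end of the perturbed region, and Section \ref{SecCoupling} couples the two ends. Section \ref{SecIndex} deals with penetrable inclusions. We end with some remarks and with an Appendix stating the classical results (A1)--(A4) that we use. The main results are Theorem \ref{MainGeom} (arbitrary geometry, all frequencies) and Theorem \ref{MainIndex} (arbitrary index, monomode regime).

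\section{Setting}\label{SecSetting}

Set $\Pi:=\R\times(0;1)$ and $\N:=\{0,1,\dots\}$. Let $\Om\subset\R^2$ be a connected open set which coincides with $\Pi$ outside a bounded set. We assume that $\Om$ is Lipschitz, that is, it lies locally on one side of a Lipschitz graph. It may contain obstacles, branches, cavities and bypasses. We consider the problem
\begin{equation}\label{Pb}
\begin{array}{|rcll}
\Delta v+k^2v&=&0&\mbox{ in }\Om\\[2pt]
\partial_\nu v&=&0&\mbox{ on }\partial\Om,
\end{array}
\end{equation}
where $\nu=(\nu_x,\nu_y)$ is the outward unit normal. For $n\in\Z$, put $\varphi_n(y):=\cos(n\pi y)$. When $k\in(N\pi;(N+1)\pi)$, the propagating modes are
\[
w_n^{\pm}(x,y)=e^{\pm i\beta_nx}\varphi_n(y),\qquad\beta_n=\sqrt{k^2-n^2\pi^2},\qquad 0\le n\le N.
\]
For each $m\le N$, Problem (\ref{Pb}) has a solution equal to $w_m^++\sum_n\rcoef_{nm}w_n^-$ as $x\to-\infty$ and to $\sum_n\tcoef_{nm}w_n^+$ as $x\to+\infty$, up to exponentially decaying terms. The matrices $\rcoef(k)$ and $\tcoef(k)$ are uniquely defined. We say that $k$ is \emph{reflectionless} if $\rcoef(k)$ has a non trivial kernel. For $k\in(0;\pi)$ this means $\rcoef(k)=0$.

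\begin{theorem}\label{MainGeom}
If $\Om\ne\Pi$, every bounded interval contains only finitely many reflectionless wavenumbers.
\end{theorem}

\noindent In particular, if the reflection coefficient of the piston mode has infinitely many zeros in $(0;\pi)$, the waveguide is straight.

\begin{theorem}\label{MainIndex}
Let $\rho\in\mL^\infty(\Pi)$ be real valued, with $\inf\rho>0$ and $\rho-1$ of bounded support. Consider the equation $\Delta v+k^2\rho v=0$ in $\Pi$ with Neumann boundary conditions. If $\rcoef(k)=0$ for infinitely many $k\in(0;\pi)$, then $\rho=1$ almost everywhere.
\end{theorem}

Until the end of Section \ref{SecCoupling}, we assume that $\Om\neq\Pi$. Let $x_-$ be the supremum of the $a$ such that
\[
(-\infty;a)\times(0;1)\subset\Om\qquad\mbox{and}\qquad(-\infty;a)\times\{0,1\}\subset\partial\Om,
\]
and define $x_+$ symmetrically. We call $\Pi\cap\{x<x_-\}$ and $\Pi\cap\{x>x_+\}$ the \emph{leads}, and $\Gamma_\pm:=\{x_\pm\}\times(0;1)$ the \emph{mouths}. There holds
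\[
d:=x_+-x_->0.
\]
Indeed, otherwise $\Om$ would not meet the lines $y=0$, $y=1$, and would contain $\Pi$ except possibly for a part of one vertical segment. Being connected and equal to the interior of its closure, $\Om$ would be $\Pi$.

\section{Analytic continuation around the thresholds}\label{SecCont}

\subsection{A family of radiation conditions}

For $\Re e\,\ka>0$, replace $k^2$ in (\ref{Pb}) by $z=-\ka^2$ and set $\gamma_n:=\sqrt{\ka^2+n^2\pi^2}$, with $\Re e\,\gamma_n>0$. In a lead, the $n$th Fourier component of a solution is a combination of the \emph{outgoing} function $e^{-\gamma_n|x|}$ and the \emph{incoming} function $e^{\gamma_n|x|}$, for $|x|$ large.

Let $A$, $B$ be finite subsets of $\N$. \emph{Problem $(A,B)$} consists in finding the solutions of (\ref{Pb}) whose $n$th component is purely incoming on the left for $n\in A$, purely incoming on the right for $n\in B$, and purely outgoing in all other cases. We say that the pair $(A,B)$ is \emph{regular} if this problem has only the zero solution for at least one $\ka$. We write $A\triangle B$ for the symmetric difference.

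\begin{lemma}\label{LemCont}
$i)$ Whether $(A,B)$ is regular depends only on $A\triangle B$.\\
$ii)$ If $(\{0,\dots,N\},\emptyset)$ is regular, then $(N\pi;(N+1)\pi)$ contains only finitely many reflectionless wavenumbers.
\end{lemma}

\begin{proof}
Truncate $\Om$ at $x=\pm L$, with $L$ large, and call $\Om_L$ the bounded part. Problem $(A,B)$ is associated with the form on $\mH^1(\Om_L)$
\[
\int_{\Om_L}(\nabla u\cdot\nabla\overline v-z\,u\overline v)+\sum_{\pm}\sum_{n\in\N}\sigma_n^{\pm}\,\gamma_n\,u_n^\pm\,\overline{v_n^\pm}.
\]
Here $u_n^\pm$ are the coefficients of $u(\pm L,\cdot)$ in the normalized cosine basis, $\sigma_n^-=-1$ for $n\in A$, $\sigma_n^+=-1$ for $n\in B$, and $\sigma_n^\pm=1$ otherwise. This form continues analytically along any path of the $z$-plane which avoids the points $n^2\pi^2$. Along the path, $\gamma_n-n\pi$ is bounded uniformly in $n$. Hence the form is a compact perturbation of a coercive one and defines a Fredholm operator of index zero. By the analytic Fredholm theorem, invertibility at one point implies invertibility outside a discrete set in a neighbourhood of the whole path.

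Take a path which goes through the upper half-plane to a point near $n^2\pi^2$, turns once around $n^2\pi^2$ and comes back the same way. It changes $\gamma_n$ into $-\gamma_n$ and preserves the other roots. Thus it transforms Problem $(A,B)$ into Problem $(A\triangle\{n\},B\triangle\{n\})$. This gives $i)$.

When $z$ tends to $k^2$ from the upper half-plane, with $k\in(N\pi;(N+1)\pi)$, we have $\gamma_n\to-i\beta_n$ for $n\le N$. So if $k$ is reflectionless, the operator of Problem $(\{0,\dots,N\},\emptyset)$ is not injective at $z=k^2$. Such points are isolated in the open band. They cannot accumulate at an endpoint $n^2\pi^2$ either, because there the operator is a holomorphic function of the local parameter $\gamma_n$.
\end{proof}

\subsection{Scattering coefficients at imaginary wavenumbers}

Let $G$ and $G_0$ be the inverses of $-\Delta+\ka^2$, with Neumann boundary conditions, in $\Om$ and in $\Pi$ respectively. Let $e_n^\pm$ be the source $v\mapsto\int_{\Gamma_\pm}v\varphi_n\,dy$, the trace being taken from the lead. With a bilinear pairing $\langle\cdot,\cdot\rangle$, define for $n,m\in\Z$
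\[
R^\pm_{nm}:=\langle Ge_m^\pm,e_n^\pm\rangle-\langle G_0e_m^\pm,e_n^\pm\rangle,\qquad\qquad T_{nm}:=\langle Ge_m^+,e_n^-\rangle.
\]
Up to normalization, these are the reflection and transmission coefficients of all the modes. The matrices $R^\pm$ are symmetric. For a matrix $M$, we denote by $M_{AB}$ the block with rows in $A$ and columns in $B$. We put $M_A:=M_{AA}$ and $\det M_\emptyset:=1$.

\begin{lemma}\label{LemDet}
If the determinant of
$S_{A,B}:=\left(\begin{array}{cc}R^-_A&T_{AB}\\ (T_{AB})^\top&R^+_B\end{array}\right)$
is not identically zero in $\ka$, then $(A,B)$ is regular.
\end{lemma}

\begin{proof}
Let $v$ solve Problem $(A,B)$. Write its incoming parts as $\sum_mc_m^\pm\,e^{\gamma_m|x-x_\pm|}\varphi_m/(2\gamma_m)$. In each lead, subtract from $v$ the function
\begin{equation}\label{Sinh}
\sum_mc_m^\pm\,\gamma_m^{-1}\sinh(\gamma_m|x-x_\pm|)\,\varphi_m(y).
\end{equation}
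The result belongs to $\mH^1(\Om)$ and equals $Gh$ with $h=\sum_\pm\sum_m c_m^\pm e_m^\pm$. Since $G_0e_m^\pm=e^{-\gamma_m|x-x_\pm|}\varphi_m/(2\gamma_m)$, the absence of outgoing components with indices in $A$ on the left and in $B$ on the right reads $S_{A,B}\,c=0$. If the determinant is not zero, then $c=0$ and $v=0$.
\end{proof}

\subsection{Delays}

Let $\sH$ be the ring of holomorphic functions on $\{\Re e\,\ka>1\}$ which are bounded by a constant times a power of $|\ka|$. Each $F\in\sH$ is the Laplace transform of a distribution $\check F(t)$ supported in $[0;+\infty)$. We call
\[
\tau(F):=\min\,\mathrm{supp}\,\check F,\qquad\tau(0):=+\infty,
\]
the \emph{delay} of $F$. By (A1), it is also the exponential rate of decay of $F(\ka)$ for real $\ka\to+\infty$. By (A2),
\[
\tau(F_1F_2)=\tau(F_1)+\tau(F_2),\qquad\tau(F_1+F_2)\ge\min(\tau(F_1),\tau(F_2)),
\]
with equality in the second relation if the two delays differ. We extend $\tau$, with these properties, to the field of fractions of $\sH$.

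The norms of $G$ and $G_0$, from the dual of $\mH^1$ to $\mH^1$, grow at most polynomially for $\Re e\,\ka>1$. So $R^\pm_{nm}$ and $T_{nm}$ belong to $\sH$. We shall use the usual weighted energy estimate, which expresses that waves travel at speed one:
\begin{equation}\label{Agmon}
\|Gh\|_{\mH^1(\Om\cap\{\mathrm{dist}(\cdot,\,\mathrm{supp}\,h)>t\})}=O(e^{-s\ka})\quad\mbox{as }\ka\to+\infty,\ \mbox{ for all }s<t.
\end{equation}
The same holds for $G_0$. In particular $\tau(T_{nm})\ge d$. The next two sections prove the following statement.

\begin{proposition}\label{PropKey}
For every finite $P\subset\N$ and every $\eps>0$, there are finite sets $A,B\subset\N$ such that
\[
A\triangle B=P\qquad\mbox{and}\qquad\tau(\det R^-_A)+\tau(\det R^+_B)<\eps.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{MainGeom}]
Apply Proposition \ref{PropKey} with $\eps=d$. Every term of $\det S_{A,B}-\det R_A^-\det R_B^+$ contains an entry of $T$, and so has delay at least $d$. Hence $\tau(\det S_{A,B})<d$ and $\det S_{A,B}\not\equiv0$. By Lemmas \ref{LemDet} and \ref{LemCont} $i)$, the pair $(P,\emptyset)$ is regular. It remains to take $P=\{0,\dots,N\}$ and to use Lemma \ref{LemCont} $ii)$.
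\end{proof}

\section{Behaviour of the reflection coefficients as $\ka\to+\infty$}\label{SecMouth}

We work at the left mouth, the right one being symmetric. We take $x_-=0$ and write $R$, $e_n$ for $R^-$, $e_n^-$. The mouth is said to be \emph{free} if $\Pi\cap\{x<b\}\subset\Om$ for some $b>0$, and \emph{obstructed} otherwise. Since $\Om$ is Lipschitz, in the obstructed case the set $\Pi\setminus\overline\Om$ contains discs lying in $\{0<x<\eps\}$ for every $\eps>0$. The \emph{contact set} is
\[
K:=\{y\in[0;1]\,|\,(0,y)\in\partial\Om\}.
\]
It is closed and contains $0$ and $1$. Moreover $K\ne[0;1]$ because $\Om$ is connected.

By a \emph{source} we mean a finite combination of smooth densities on $\Gamma_-$ and of Dirac masses $\dirac_p$ with $p\in\Om\cap\Pi$. For a source $h$, the function $W_h:=Gh-G_0h$ is a smooth solution of $\Delta W=\ka^2W$ in $\Om\cap\Pi$. Set
\[
Q(h,h'):=\langle W_h,h'\rangle,\qquad\mbox{so that}\quad R_{nm}=Q(e_n,e_m).
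\]
The form $Q$ is symmetric and takes its values in $\sH$ (for Dirac masses, use interior regularity). We extend $W_h$ and $Q$ by linearity to combinations of sources with coefficients in $\sH$. For real $\ka$ and $\mathcal O\subset\R^2$, put
\[
a_{\mathcal O}(u):=\int_{\mathcal O}|\nabla u|^2+\ka^2|u|^2.
\]

\subsection{Free mouth}

\begin{lemma}\label{LemFree}
If the mouth is free, then $\tau(\det R_A)=0$ for every finite $A\subset\N$.
\end{lemma}

\begin{proof}
Let $\ka$ be real and large, and let $h=\sum_{n\in A}c_ne_n$ with $c$ real, $|c|=1$. Set $u=Gh$ and $u_0=G_0h$. Take a cut-off function $\chi(x)$ equal to one for $x<b/2$ and to zero for $x>b$. Then $\chi u\in\mH^1(\Pi)$, and $a_\Pi(\chi u)=a_{\Pi\cap\Om}(u)+O(e^{-b\ka/2})$ by (\ref{Agmon}). We have
\[
Q(h,h)=2\langle u,h\rangle-a_\Om(u)-a_\Pi(u_0),\qquad a_\Pi(\chi u-u_0)=a_\Pi(\chi u)-2\langle u,h\rangle+a_\Pi(u_0).
\]
Therefore
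\[
-Q(h,h)=a_\Pi(\chi u-u_0)+a_{\Om\setminus\Pi}(u)+O(e^{-b\ka/2}).
\]
Let $0<\eps<b/8$. By the definition of $x_-$, there is a small disc contained in $\Om\cap\{0<x<\eps\}$ and centered on $\partial\Pi$. Let $\Sigma$ be its horizontal diameter. The trace inequalities in the two half-discs give
\[
\|u_0\|^2_{\mL^2(\Sigma)}\le C\,\big(a_\Pi(\chi u-u_0)+a_{\Om\setminus\Pi}(u)\big).
\]
On $\Sigma$ we have $u_0=\sum\pm c_ne^{-\gamma_nx}/(2\gamma_n)$. The numbers $\gamma_n-\ka$, $n\in A$, are bounded and separated by at least a constant times $1/\ka$. Evaluating $u_0$ at $|A|$ equally spaced points, inverting the Vandermonde matrix and integrating over the position of the first point, we get $\|u_0\|_{\mL^2(\Sigma)}\ge\ka^{-C}e^{-\eps\ka}$. So all the eigenvalues of $-R_A$ are at least $\ka^{-C'}e^{-2\eps\ka}$ for $\ka$ large. Thus $\tau(\det R_A)\le2\eps|A|$, and $\eps$ is arbitrary.
\end{proof}

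\subsection{Three tools}

Near an obstructed mouth, obstacles and cavities may coexist and they contribute with opposite signs. Our first tool compares the two effects. Let $\mathcal N_\ka$ be the set of points of $\Pi$ at distance less than $1/\ka$ from $\partial\Pi$.

\begin{lemma}\label{LemLower}
Let $h$ be a source and $u_0=G_0h$. For real $\ka$, large enough in terms of the positions of the Dirac masses only, there holds, with an absolute constant $C$,
\[
Q(h,\overline h)\ge a_{\Pi\setminus\Om}(u_0)-C\,a_{\mathcal N_\ka}(u_0).
\]
\end{lemma}

\begin{proof}
By the mean value property, each Dirac mass can be replaced by a smooth radial function, supported in a small disc of $(\Om\cap\Pi)\setminus\mathcal N_\ka$, which acts in the same way on the solutions of $\Delta W=\ka^2W$. This changes neither side of the inequality, so we may assume that $u_0\in\mH^1(\Pi)$. Extend $u_0$ evenly across the walls and cut it off at distance $1/\ka$. The resulting function $v$ satisfies
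\[
a_\Om(v)\le a_\Pi(u_0)-a_{\Pi\setminus\Om}(u_0)+Ca_{\mathcal N_\ka}(u_0),\qquad\langle v,\overline h\rangle=\langle G_0h,\overline h\rangle=a_\Pi(u_0).
\]
We conclude with the variational inequality $\langle Gh,\overline h\rangle\ge2\Re e\,\langle v,\overline h\rangle-a_\Om(v)$.
\end{proof}

The second tool uses the fact that, at short times, the reflected wave is located near the contact set. For a finitely supported family $f=(f_m)$, we write $(Rf)_n=\sum_mR_{nm}f_m$.

\begin{lemma}\label{LemDensity}
Let $q\ge1$ be an integer and $\theta\in(0;1)$. Assume that the set $\{\pm qy\,|\,y\in K\}$ lies in an open arc of length $2\theta$ of $\R/2\Z$. Then there is $\delta_\star>0$ with the following property. For all $\delta\in(0;\delta_\star]$, $c\in\Z$ and all finitely supported $f$ with entries in $\sH$, either $\tau((Rf)_n)\ge\delta$ for every $n\in c+q\Z$, or the set
\[
\{l\in\N\,|\,\tau((Rf)_{c+ql})\ge\delta\}
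\]
has upper density at most $\theta$.
\end{lemma}

\begin{proof}
Choose a symmetric open neighbourhood $V$ of $K\cup(-K)$ in $\R/2\Z$ such that $q\overline V$ lies in the arc. The compact set $\{0\}\times([0;1]\setminus V)$ is contained in $\Om\cap\Pi$. Let $3\delta_\star$ be its distance to the complement of $\Om\cap\Pi$.

Let $h'$ be a smooth density supported in this compact set, and let $\chi\in\mathscr C_0^\infty(\Om\cap\Pi)$ be equal to one within distance $2\delta_\star$ of it. By (\ref{Agmon}), $\chi G_0h'$ solves the equation with source $h'$, both in $\Om$ and in $\Pi$, up to an error $O(e^{-\delta_\star\ka})$. So $Gh'$ and $G_0h'$ are both equal to $\chi G_0h'+O(e^{-\delta_\star\ka})$ in $\mH^1$. Consequently $\tau(Q(e_m,h'))\ge\delta_\star$ for all $m$.

Set $h=\sum f_me_m$. If the first alternative fails, there is $\zeta\in\mathscr C_0^\infty(-\infty;\delta)$ on which the inverse Laplace transform of some $(Rf)_n$, $n\in c+q\Z$, does not vanish. Define a distribution $U$ on $\R/2\Z$ by
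\[
U(\psi):=\langle\check Q(h,\psi_{\mathrm{ev}}),\zeta\rangle,
\]
where $\psi_{\mathrm{ev}}$ is the even part of $\psi$, seen as a density on $\Gamma_-$. We have just shown that $\mathrm{supp}\,U\subset\overline V$. The image of $e^{i\pi cy}U$ under the map $y\mapsto qy$ is thus a non zero distribution supported in the arc. Its Fourier coefficients $U(e^{i\pi(c+ql)y})$ vanish whenever $\tau((Rf)_{c+ql})\ge\delta$. The result follows from (A4).
\end{proof}

The third tool is unique continuation. Fix $q\ge1$ and $c\in\Z$. Denote by $[y]\in[0;1]$ the distance from $y$ to $2\Z$. For $y\in(0;1/q)$, the $q$ numbers $[y+2l/q]$, $0\le l<q$, are distinct. As $y$ varies, these sets of $q$ numbers form a partition of $(0;1)\setminus q^{-1}\Z$. When the $q$ half-lines $(-\infty;x]\times\{[y+2l/q]\}$ are contained in $\Om$, we define the \emph{probe}
\[
\mu_{x,y}:=\sum_{l=0}^{q-1}e^{-2i\pi cl/q}\,\dirac_{(x,[y+2l/q])}.
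\]

\begin{lemma}\label{LemUC}
Let $h$ be a combination of sources with coefficients in $\sH$, and assume that $\tau(Q(h,e_n))\ge\delta$ for all $n\in c+q\Z$. Then $Q(h,\mu_{x,y})$ and $Q(h,\overline{\mu_{x,y}})$ have delay at least $\delta-\max(x,0)$.
\end{lemma}

\begin{proof}
In the lead, separation of variables gives
\begin{equation}\label{Series}
W_h(x,y)=\sum_{n\in\Z}Q(h,e_n)\,e^{\gamma_nx}e^{i\pi ny}.
\end{equation}
Since $e_{-n}=e_n$, for $x<0$ the two functions of the statement are equal to
\[
q\sum_{n\in c+q\Z}Q(h,e_n)\,e^{\gamma_nx}e^{\pm i\pi ny}.
\]
Their inverse Laplace transforms therefore vanish for $t<\delta$, $x<0$. As functions of $(t,x,y)$, these transforms solve the wave equation in a neighbourhood of the half-line ending at $(x,y)$, because the maps $y\mapsto[y+2l/q]$ are isometries on $(0;1/q)$. It remains to apply (A3).
\end{proof}

\subsection{Obstructed mouth}

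We first show that every incident field is reflected, with an arbitrarily small delay, into a positive proportion of the modes.

\begin{lemma}\label{LemRow}
Assume that the mouth is obstructed. Let $f=(f_m)_{m\in\N}$ be finitely supported, with entries in $\sH$ and $\min_m\tau(f_m)=0$. Then for every $\delta>0$ the set $\{n\in\N\,|\,\tau((Rf)_n)<\delta\}$ has positive lower density.
\end{lemma}

\begin{proof}
We may assume that $\delta$ is small. Since $K\ne[0;1]$, Lemma \ref{LemDensity} applies with $q=1$ and some $\theta<1$. So it suffices to exclude the case where $\tau((Rf)_n)\ge\delta$ for all $n$. Suppose that we are in this case and set $h=\sum f_me_m$.

Follow a horizontal line from the lead towards a disc of $\Pi\setminus\overline\Om$ close to $\Gamma_-$, and let $p\in\Pi$ be the first point where it meets $\partial\Om$. Choose the disc close enough to $\Gamma_-$, and a small enough Lipschitz chart $\mathcal B\subset\Pi$ around $p$. Then $|x|<\delta/8$ in $\mathcal B$, and each point of $\mathcal B\cap\Om$ is joined to the lead by a path of length less than $\delta/2$ in $\Om\cap\Pi$. By (\ref{Series}) and (A3), $\check W_h$ vanishes in $(-\infty;\delta/2)\times(\mathcal B\cap\Om)$. By (A1),
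\begin{equation}\label{Wsmall}
\|W_h\|_{\mH^1(\mathcal B\cap\Om)}\le\ka^Ce^{-\delta\ka/2}\qquad\mbox{for $\ka$ real and large.}
\end{equation}
Add to $Gh$ the function (\ref{Sinh}) with $c^-=f$. We obtain a solution of (\ref{Pb}) which is equal in $\Om\cap\Pi$ to $v_{\mathrm{inc}}+W_h$, where $v_{\mathrm{inc}}=\sum f_me^{-\gamma_mx}\varphi_m/(2\gamma_m)$. Testing the equation with $e^{\ka x}\psi$, $\psi\in\mathscr C_0^\infty(\mathcal B)$, and using (\ref{Wsmall}), we find
\[
\int_{\partial\Om}e^{\ka x}\,\partial_\nu v_{\mathrm{inc}}\,\psi=O(e^{-\delta\ka/4}).
\]
Because $\min\tau(f_m)=0$, there is a sequence $\ka\to+\infty$ along which $|f(\ka)|\ge e^{-\delta\ka/8}$ and $f/|f|$ tends to a unit vector $g$. Dividing by $|f|$ and passing to the limit, we get $\nu_x\,F(y)=0$ almost everywhere on $\partial\Om\cap\mathcal B$, where $F=\sum g_m\varphi_m$.

Parametrize the arc $\partial\Om\cap\mathcal B$ by its length, so that $y'=\pm\nu_x$. The function $F$ has finitely many zeros in $[0;1]$, and $y'=0$ almost everywhere on each level set of $y$. Therefore $y'=0$ almost everywhere, and the arc is a horizontal segment with $p$ in its interior. This is impossible, since the points located just to the left of $p$ belong to $\Om$.
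\end{proof}

Next we show that $R$ has large minors with small delay on every arithmetic progression.

\begin{lemma}\label{LemRank}
Assume that the mouth is obstructed. For all integers $q,r\ge1$, $c\in\Z$ and all $\delta>0$, there are $n_1,\dots,n_{2r}\in c+q\Z$ such that
$\tau\big(\det(R_{n_i\,n_{r+j}})_{1\le i,j\le r}\big)<\delta$.
\end{lemma}

\begin{proof}
Suppose not, and set $\eps=\delta/(4r)$. Since $\Pi\setminus\overline\Om$ contains a disc in $\{0<x<\eps\}$, we can pick distinct $y_1,\dots,y_r\in(0;1/q)$ such that, for each $i$, one of the $q$ horizontal lines of heights $[y_i+2l/q]$ meets $\partial\Om$ at an abscissa less than $\eps$. Let $\xi_i\in[0;\eps)$ be the smallest abscissa at which one of these $q$ lines meets $\partial\Om$, and let $p_i$ be a corresponding point. Take $s\in(0;\delta/(8r))$ so small that the $qr$ lines are at distance more than $6s$ from each other and from $\partial\Pi$. Set $\mu_i:=\mu_{\xi_i-s,\,y_i}$.

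The determinant $\det(Q(h_i,h'_j))$ is linear in each of its $2r$ arguments, with coefficients in $\sH$. By assumption its delay is at least $\delta$ when all the arguments are of the form $e_n$, $n\in c+q\Z$. Replace the arguments one after the other by the $\mu_i$ and the $\overline{\mu_j}$. By Lemma \ref{LemUC}, each replacement costs at most $\eps$. Hence
\begin{equation}\label{Late}
\tau\big(\det(Q(\mu_i,\overline{\mu_j}))\big)\ge\delta/2.
\end{equation}
Now let $h=\sum c_i\mu_i$ with $\max|c_i|=1$, the maximum being attained at the index $i$, and let $u_0=G_0h$. There is a disc of $\Pi\setminus\overline\Om$ within distance $s$ of $p_i$. Its points are within distance $2s$ of one Dirac mass of $\mu_i$, and at distance more than $5s$ from all the other masses. The Green function of $\Pi$ is bounded below by that of $\R^2$. So $a_{\Pi\setminus\Om}(u_0)\ge e^{-4s\ka}$ for $\ka$ large, whereas $a_{\mathcal N_\ka}(u_0)=O(e^{-10s\ka})$, uniformly in $(c_i)$. By Lemma \ref{LemLower}, the eigenvalues of the Hermitian matrix $(Q(\mu_i,\overline{\mu_j}))$ are at least a constant times $e^{-4s\ka}$. Its determinant has delay at most $4rs<\delta/2$, which contradicts (\ref{Late}).
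\end{proof}

When the contact set is infinite, no choice of indices is needed.

\begin{lemma}\label{LemInfinite}
Assume that $K$ is infinite. For every finite $A\subset\N$ and $1\le r\le|A|-2$, the matrix $R_A$ has a minor of order $r$ with delay zero.
\end{lemma}

\begin{proof}
Consider the real unit vectors $(c_n)_{n\in A}$ such that $F=\sum c_n\varphi_n$ vanishes at $0$ and at $1$. Take $h=\sum2\gamma_nc_ne_n$, so that $u_0=G_0h=\sum c_ne^{-\gamma_n|x|}\varphi_n$. Since $F(0)=F(1)=0$ and $\gamma_n-\ka=O(1/\ka)$, we have $a_{\mathcal N_\ka}(u_0)\to0$ as $\ka\to+\infty$, uniformly in $c$.

The function $F$ has at most $\max A$ zeros in $[0;1]$. Fix $1+\max A$ points $y_i\in K\cap(0;1)$. Then $\max_i|F(y_i)|$ is bounded below uniformly in $c$. Each $(0,y_i)$ is the vertex of a small cone contained in $\Pi\setminus\Om$. Integrating $\ka^2u_0^2$ over the parts of these cones within distance $1/\ka$ of the vertices shows that $a_{\Pi\setminus\Om}(u_0)$ is bounded below for $\ka$ large. By Lemma \ref{LemLower}, $R_A$ has $|A|-2$ eigenvalues larger than a constant times $\ka^{-2}$. So its minors of order $r$ cannot all be exponentially small.
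\end{proof}

\section{Coupling the two mouths}\label{SecCoupling}

We first select a set of modes which suits both mouths.

\begin{lemma}\label{LemGeneric}
Assume that both mouths are obstructed. Let $X\subset\N$ have upper density $\alpha>0$, let $p,r\ge2$ be integers and let $\delta>0$. There is $Y\subset X$ with $|Y|=p$ such that, for every $Z\subset Y$ with $|Z|=2r$, each of the matrices $R^-_Z$ and $R^+_Z$ has a minor of order $r$ with delay less than $\delta$.
\end{lemma}

\begin{proof}
By Lemma \ref{LemInfinite}, we only have to consider the mouths whose contact set is finite. Set $\theta=\alpha/2^{p+2}$. Dirichlet's theorem on simultaneous approximation gives $q\ge1$ such that $qy\in(-\theta;\theta)$ modulo $2$ for all $y$ in these contact sets. Decreasing $\delta$, we may assume that Lemma \ref{LemDensity} applies to these mouths. Choose $c\in\{0,\dots,q-1\}$ such that $\{l\in\N\,|\,c+ql\in X\}$ has upper density at least $\alpha$.

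For a given mouth, call a tuple $(n_1,\dots,n_s)$ of elements of $c+q\Z$, $0\le s\le2r$, \emph{admissible} if it can be completed in $c+q\Z$ into a tuple $(n_1,\dots,n_{2r})$ satisfying the conclusion of Lemma \ref{LemRank}. By that lemma, the empty tuple is admissible. Let $(n_1,\dots,n_s)$ be admissible with $s<2r$, and fix a completion. As a function of the single index $n_{s+1}$, the determinant has the form $(Rf)_{n_{s+1}}$, where $f$ is made of cofactors. By Lemma \ref{LemDensity}, the tuple $(n_1,\dots,n_s,c+ql)$ is admissible for all $l\in\N$ outside a set of upper density at most $\theta$.

Now pick the elements of $Y$ in $X\cap(c+q\Z)$ one at a time, in increasing order, so that all the increasing tuples of length at most $2r$ formed from them are admissible for the mouths under consideration. At each step we must avoid at most $2^{p+1}$ sets of upper density at most $\theta$. This is possible because $2^{p+1}\theta<\alpha$.
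\end{proof}

\begin{proof}[Proof of Proposition \ref{PropKey}]
If the left (resp. right) mouth is free, we take $(A,B)=(P,\emptyset)$ (resp. $(\emptyset,P)$) and use Lemma \ref{LemFree}. Assume from now on that both mouths are obstructed. We prove by induction on the size of $C\subset P$ that
\begin{equation}\label{Induction}
\begin{array}{|l}
\mbox{for every $\eps>0$ there is a finite set $B\subset\N\setminus P$ such that}\\[2pt]
\tau(\det R^-_{C\cup B})+\tau(\det R^+_B)<\eps.
\end{array}
\end{equation}
The case $C=P$ is the desired result. For $C=\emptyset$ we take $B=\emptyset$. Assume (\ref{Induction}) for $C$, and let $j\in P\setminus C$. Fix $\eps>0$, take $B$ as in (\ref{Induction}) and set $A=C\cup B$.

\medskip\noindent\textit{Step 1: Schur complements.} For indices outside $A$, define
\[
M^-_{nm}:=R^-_{nm}-R^-_{nA}(R^-_A)^{-1}R^-_{Am},\qquad M^+_{nm}:=R^+_{nm}-R^+_{nB}(R^+_B)^{-1}R^+_{Bm}.
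\]
These matrices are symmetric and their entries have delay larger than $-\eps$. For $I$ finite and disjoint from $A$, we have $\det R^-_{A\cup I}=\det R^-_A\det M^-_I$ and $\det R^+_{B\cup I}=\det R^+_B\det M^+_I$. It is enough to find $I\subset\N\setminus(P\cup B)$ such that
\begin{equation}\label{Goal}
\tau(\det M^-_{\{j\}\cup I})+\tau(\det M^+_I)<5\eps.
\end{equation}
Indeed, $B\cup I$ then satisfies (\ref{Induction}) for $C\cup\{j\}$, with $6\eps$ instead of $\eps$. Suppose that (\ref{Goal}) fails for all $I$ with $|I|\le2$.

\medskip\noindent\textit{Step 2: the modes coupled to $j$.} Put $b_n:=M^-_{nj}$. We have $b_n=(R^-f)_n$, where $f$ is supported in $A\cup\{j\}$, $f_j=1$, and the entries of $(\det R_A^-)f$ belong to $\sH$. By (A1), there is $t\ge0$ such that, with $\lambda=e^{t\ka}\det R^-_A$, the entries of $\lambda f$ belong to $\sH$ and their smallest delay is zero. In particular $\tau(\lambda)=\tau(\lambda f_j)\ge0$. Lemma \ref{LemRow}, applied to $\lambda f$, shows that
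\[
X:=\{n\in\N\setminus(P\cup B)\,|\,\tau(b_n)<\eps\}
\]
has positive lower density.

\medskip\noindent\textit{Step 3: consequences of the failure of (\ref{Goal}).} The choice $I=\emptyset$ gives $\tau(M^-_{jj})\ge5\eps$. For $n\in X$, it follows that $\det M^-_{\{j,n\}}=M^-_{jj}M^-_{nn}-b_n^2$ has delay less than $2\eps$. The choice $I=\{n\}$ then gives
\begin{equation}\label{Diag}
\tau(M^+_{nn})>3\eps,\qquad n\in X.
\end{equation}
For $n,m\in X$, define
\[
N_{nm}:=M^-_{nm}-\frac{b_n}{2b_m}M^-_{mm}-\frac{b_m}{2b_n}M^-_{nn}.
\]
This matrix is symmetric and $N_{nn}=0$. For $n\neq m$, expanding the determinant yields
\[
\det M^-_{\{j,n,m\}}=M^-_{jj}\det M^-_{\{n,m\}}+2\,b_nb_mN_{nm},
\]
and the first term on the right has delay larger than $3\eps$. Suppose that $\tau(M^+_{nm})<\eps$. Then $\tau(\det M^+_{\{n,m\}})<2\eps$ by (\ref{Diag}). The choice $I=\{n,m\}$ gives $\tau(\det M^-_{\{j,n,m\}})>3\eps$, and so $\tau(N_{nm})>\eps$. We have proved that, for all distinct $n,m\in X$,
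\begin{equation}\label{Colours}
\tau(M^+_{nm})\ge\eps\qquad\mbox{or}\qquad\tau(N_{nm})\ge\eps.
\end{equation}
For $n=m$, both inequalities hold.

\medskip\noindent\textit{Step 4: contradiction.} Set $r=|A|+3$. On $X\times X$, the matrices $R^+-M^+$ and $R^--N$ have rank less than $r$ over the field of fractions of $\sH$. By Ramsey's theorem, there is $p$ such that any colouring with two colours of the pairs of a set of $p$ elements has a monochromatic subset of $2r$ elements. Let $Y\subset X$ be given by Lemma \ref{LemGeneric} for these $p$, $r$ and for $\delta=\eps$. By (\ref{Colours}), there is $Z\subset Y$ with $|Z|=2r$ such that all the entries of $M_Z^+$, or all the entries of $N_Z$, have delay at least $\eps$.

In the first case, let $E$ be any $r\times r$ submatrix of $R^+_Z$ and let $E'$ be the corresponding submatrix of $M^+_Z$. We have $\det(E-E')=0$. The entries of $E$ have non negative delay and those of $E'$ have delay at least $\eps$. Expanding the determinant, we get $\tau(\det E)\ge\eps$. This contradicts the choice of $Y$. The second case is identical, with $R^-$ and $N$.
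\end{proof}

\section{Penetrable inclusions in the monomode regime}\label{SecIndex}

Here we prove Theorem \ref{MainIndex}. The continuation around the thresholds is now combined with the limit $\ka\to0$, in which the inclusion is a small perturbation. Let $\rho=1$ for $|x|\ge L-1$. For $\Re e\,\ka>0$, let $u$ be the solution of $\Delta u=\ka^2\rho u$, with Neumann boundary conditions, such that
\[
u=\begin{array}{|ll}
e^{-\ka x}+\rcoef\,e^{\ka x}+\sum_{n\ge1}v_n^-e^{-\gamma_n|x|}\varphi_n&\mbox{ for }x\le-L\\[3pt]
\tcoef\,e^{-\ka x}+\sum_{n\ge1}v_n^+e^{-\gamma_n|x|}\varphi_n&\mbox{ for }x\ge L.
\end{array}
\]
Put $v_n=(v_n^-,v_n^+)^\top$. Denote by $\tilde u$, $\tilde\rcoef$, $\tilde v_n$ the analogous quantities for the piston mode coming from the right. As in the proof of Lemma \ref{LemCont}, they all continue meromorphically along paths, and they are meromorphic in $\gamma_n$ near the threshold $n^2\pi^2$. The assumption of the theorem therefore gives $\rcoef\equiv0$. Since $|\tilde\rcoef|=|\rcoef|$ for $k\in(0;\pi)$, we also have $\tilde\rcoef\equiv0$. These identities persist under continuation.

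\medskip\noindent\textit{Step 1: $\tcoef$ does not branch at the thresholds.} Fix $n\ge1$. Let $s_n$ be the symmetric $2\times2$ matrix which maps the left and right amplitudes of an incoming wave $e^{\gamma_n|x|}\varphi_n$ to the amplitudes of the outgoing wave $e^{-\gamma_n|x|}\varphi_n$ that it produces. On $\mL^2(\Pi\cap\{|x|<L\})$, the operator $\ka^2G_0(\rho-1)$ is holomorphic near $\ka=0$ and has norm $O(|\ka|)$. So the Born series converges for small complex $\ka$, the vectors $v_n$ are holomorphic there, and
\begin{equation}\label{NearFree}
s_n(\ka)=\left(\begin{array}{cc}0&1\\1&0\end{array}\right)+O(|\ka|).
\end{equation}
Mark with a hat the result of the continuation which changes $\gamma_n$ into $-\gamma_n$. The function $\hat u$ contains no term $e^{-\gamma_n|x|}\varphi_n$. It is thus obtained by subtracting from $u$ the solution with incoming amplitudes $s_n^{-1}v_n$ in the mode $n$. Green's formula gives
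\[
\hat\rcoef=\rcoef-\frac{\gamma_n}{2\ka}\,v_n^\top s_n^{-1}v_n,\qquad\qquad\hat\tcoef=\tcoef-\frac{\gamma_n}{2\ka}\,\tilde v_n^\top s_n^{-1}v_n.
\]
Since $\hat\rcoef=\rcoef=0$, the vector $v_n$ is isotropic for the quadratic form $s_n^{-1}$. The same is true of $\tilde v_n$. By (\ref{NearFree}), for small $\ka$ this form has exactly two isotropic lines, one close to each coordinate axis.

Because $\rcoef\equiv0$, uniqueness gives $u(-\ka)=\tcoef(-\ka)\,\tilde u(\ka)$ for small $\ka\neq0$. Hence $\tilde v_n(\ka)$ is proportional to $v_n(-\ka)$. If $v_n\not\equiv0$, the complex line spanned by $v_n(\ka)$ has a limit as $\ka\to0$. Therefore $v_n(\ka)$ and $\tilde v_n(\ka)$ lie on the same isotropic line. In all cases $\tilde v_n^\top s_n^{-1}v_n=0$, that is $\hat\tcoef=\tcoef$.

\medskip\noindent\textit{Step 2: $\tcoef$ is an exponential.} By Step 1, near each threshold $n^2\pi^2$, $n\ge1$, $\tcoef$ is an even function of $\gamma_n$. So it is meromorphic in $k=i\ka$ in a neighbourhood of the real axis. The identity $|\tcoef|=1$, valid on $(0;\pi)$, then holds for all real $k$. For $k>n\pi$, conservation of energy forces $v_n=0$, and so $v_n\equiv0$ for all $n\ge1$. Thus
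\[
u=e^{-\ka x}\ \mbox{ for }x\le-L,\qquad\qquad u=\tcoef e^{-\ka x}\ \mbox{ for }x\ge L.
\]
By unique continuation, $\tcoef$ has no zero in $\{\Re e\,\ka>0\}$. Let $G$ now denote the inverse of $-\Delta+\ka^2\rho$, and let $e^\pm$ be the unit densities on $\{x=\pm L\}$. Then $e^{-2\ka L}\tcoef=2\ka\langle Ge^-,e^+\rangle$. For real $h$, the function $\ka\langle Gh,h\rangle$ has non negative real part. By polarization, $\tcoef$ is therefore a quotient of bounded holomorphic functions in the half-plane. It has no zeros, and it is analytic with modulus one on the boundary. Its canonical factorization reduces to $\tcoef=e^{-\ell\ka}$ with $\ell\in\R$, because $\tcoef(0)=1$.

\medskip\noindent\textit{Step 3: conclusion.} For $\ka>0$, the maximum principle gives $u>0$. Write $u=e^{-\ka\psi}$. Then $\ka|\nabla\psi|^2-\Delta\psi=\ka\rho$, with $\psi=x$ for $x\le-L$ and $\psi=x+\ell$ for $x\ge L$. Integrating over $\{|x|<L\}$, we obtain
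\[
\int_\Pi|\nabla(\psi-x)|^2=\int_\Pi(\rho-1)-2\ell.
\]
The right-hand side does not depend on $\ka$. As $\ka\to0$, the Born series gives $u=1+O(\ka)$ uniformly and $\nabla u=-\ka\nabla x+O(\ka^2)$ in $\mL^2$, both on $\{|x|<L\}$. So the left-hand side tends to zero. Hence $\psi=x$ for all $\ka>0$, and $\rho=1$. \qed

\section{Concluding remarks}

We have shown that the non reflectivity obtained in \cite{CNP} at a given frequency cannot be extended to a band, whatever the Lipschitz geometry. The two other effects studied there are also limited to finitely many $k\in(0;\pi)$ when $\Om\ne\Pi$. Indeed, $\tcoef=1$ implies $\rcoef=0$, and $\tcoef$ cannot vanish identically because $T_{00}>0$ for $\ka>0$.

The proof gives more than Theorem \ref{MainGeom}: every pair $(A,B)$ is regular. In particular, the complex values of $k^2$ for which Problem $(\{0,\dots,N\},\emptyset)$ has a non zero solution are isolated on every sheet. This is the discreteness property required by the spectral approach of \cite{BCP}, for geometric perturbations. Some assumption on the boundary is necessary, since a horizontal crack is invisible to the piston mode at all frequencies.

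Our argument does not bound the number of reflectionless wavenumbers in a band, and it does not prevent the reflection from being very small on an interval. We have not treated Dirichlet walls, nor penetrable inclusions in the multimode regime. The extension to dimension three also remains open, because Lemmas \ref{LemCont} and \ref{LemDensity} rely on simple thresholds and on Fourier series in one variable.

\section*{Appendix}

We state here the four classical results used above.

\medskip\noindent\textbf{(A1)} (Paley--Wiener and Phragm\'en--Lindel\"of theorems \cite{Hor,Lev}.) For $F\in\sH$ and $t\ge0$, the following are equivalent: $\tau(F)\ge t$; $e^{t\ka}F\in\sH$; $F(\ka)=O(e^{-s\ka})$ as $\ka\to+\infty$ along the real axis, for every $s<t$. The same holds for functions with values in a Hilbert space.

\medskip\noindent\textbf{(A2)} (Titchmarsh--Lions theorem of supports \cite[\S4.3]{Hor}.) If $g_1$, $g_2$ are non zero distributions supported in $[0;+\infty)$, then $\min\mathrm{supp}\,(g_1*g_2)=\min\mathrm{supp}\,g_1+\min\mathrm{supp}\,g_2$.

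\medskip\noindent\textbf{(A3)} (Holmgren--John theorem \cite[\S8.6]{Hor}.) Let $\mathcal O_0\subset\mathcal O\subset\R^2$ be open sets, and let $w$ be a distribution solving $\partial_t^2w=\Delta w$ in $\R\times\mathcal O$. If $w=0$ in $(-\infty;\delta)\times\mathcal O_0$, then $w$ vanishes near every $(t,p)$ such that $p$ is joined to $\mathcal O_0$ by a path in $\mathcal O$ of length less than $\delta-t$.

\medskip\noindent\textbf{(A4)} (Cartwright--Levinson theorem \cite[Lecture 17]{Lev}.) Let $U\ne0$ be a distribution supported in an interval of length $2\theta$. The entire function $\xi\mapsto U(e^{i\pi\xi y})$ has at most $(\theta+o(1))\,l$ zeros in $[0;l]$ as $l\to+\infty$. Consequently, if a non zero distribution on $\R/2\Z$ is supported in an arc of length $2\theta<2$, the set of $l\in\N$ such that $U(e^{i\pi ly})=0$ has upper density at most $\theta$.

\end{document}
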